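\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathit{OPT}}

\title{The Approximation Threshold of Second-Price Ad Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Second-Price Ad Auctions problem of Azar, Birnbaum, Karlin, and Nguyen, $m$ keywords are sold in sequence to bidders whose bids are capped by their remaining budgets. When every budget is at least $c$ times its owner's bids and $c$ is a constant, they showed that the best approximation factor is essentially $m/c$. We determine the best factor for the whole range $1\le c\le m$: up to a factor $1\pm\eps$, it is $\max\{1,\,m/c-1\}$ unless $P=NP$. In particular, there is an approximation scheme for $c\ge m/2$, and the constant $1/2$ cannot be lowered. The hardness holds with three bidders and, when $c\le m^{1-\delta}$, it also holds for instances with polynomially bounded numbers.

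We then improve both bounds on the randomized competitive ratio of the $0$-$1$ special case, Second-Price Matching, which was known to lie between $2$ and $5.083$. We give an algorithm with ratio $\sqrt e/(\sqrt e-1)\approx 2.541$ and a lower bound of $1/(1-\Omega)\approx 2.310$, where $\Omega=e^{-\Omega}$. When every keyword has two bidders, our algorithm has the optimal ratio $2$.
\end{abstract}

\section{Introduction}

A search engine that sells advertising to bidders with budgets must decide who takes part in each keyword auction. If winners pay their own bids, this allocation problem has good approximation algorithms, both offline and online \cite{CG,Sri,MSVV}. Under the Generalized Second Price mechanism \cite{EOS,Var}, however, the price is set by a losing bid. Spending one bidder's budget can then change what all the others pay.

Azar, Birnbaum, Karlin, and Nguyen \cite{ABKN} captured this effect in the \emph{Second-Price Ad Auctions} problem (2PAA). For each of $m$ keywords in turn, the seller picks two bidders and caps their bids at their remaining budgets. The higher bidder wins and pays the lower bid. The seller wants to maximize its revenue.

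The difficulty of the problem depends on the ratio of budgets to bids. Suppose that no bid exceeds a $1/c$ fraction of the bidder's budget. Any $c$ keywords can then be sold at their full second prices, which gives an $m/c$-approximation. The main theorem of \cite{ABKN} says that, for constants $c'>c$, a factor of $m/c'$ is NP-hard. That theorem does not cover budgets that grow with the number of keywords, as they do when a budget pays for a fixed share of the day's traffic. Its proof also uses exponentially large bids, so it leaves room for pseudo-polynomial algorithms.

\subsection{Our Results}

Our main result is the approximation threshold of 2PAA for every $c=c(m)$ (Section~\ref{sec:2paa}). For every $\eps>0$ we give a polynomial-time algorithm with factor
\[
(1+\eps)\max\{1,\ m/c-1\},
\]
and for every $\delta>0$ we show that a factor of $(m-m^\delta)/c-1$ is NP-hard whenever it is at least $1$. For constant $c$ this sharpens only the lower-order term of \cite{ABKN}, but for growing $c$ no hardness was known. When $c$ is proportional to $m$, the simple algorithm above is no longer optimal. For example, the threshold is $2$ at $c=m/3$, and there is an approximation scheme at $c=m/2$. For $c\le m^{1-\delta}$ we also show that a factor of $(1-o(1))m/c$ is NP-hard with polynomially bounded bids and budgets. Online, the best randomized ratio lies between $(m-1)/c$ and $m/c$ when $m$ is known.

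We next consider online \emph{Second-Price Matching} (2PM), in which budgets are $1$ and bids are $0$ or $1$ (Section~\ref{sec:online}). Azar et al.\ placed its randomized competitive ratio between $2$ and $2\sqrt e/(\sqrt e-1)\approx5.083$ and asked for the gap to be closed. We halve the upper bound and raise the lower bound to $1/(1-\Omega)$, where $\Omega\approx0.567$ solves $\Omega=e^{-\Omega}$. We do not close the gap in general, but the two bounds are now within about ten percent of each other. For keywords of degree two, the ratio is exactly $2$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Azar et al.\ \cite{ABKN}} & \multicolumn{2}{c|}{This paper}\\
 & Upper & Lower & Upper & Lower\\
\hline
Offline 2PAA & $m/c$ & $m/c'$ (constant $c$) & $(1+\eps)\max\{1,m/c-1\}$ & $(m-m^\delta)/c-1$\\
Online 2PAA & -- & -- & $m/c$ & $(m-1)/c$\\
Online 2PM & $5.083$ & $2$ & $2.542$ & $2.310$\\
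\hline
\end{tabular}
\caption{\small Earlier and new bounds. The online bounds are for randomized algorithms.}
\end{table}

\subsection{Related Work}

To our knowledge, the bounds of \cite{ABKN} in the table have not been improved for general instances. Later work has concentrated on binary bids. Fernandes and Schouery \cite{FS} allow larger budgets, and they analyze the online algorithm of \cite{ABKN} on markets with good competition. Pinchasi, Singer, Vogl, and Wei \cite{PSVW} study offline 2PM on regular graphs, and a variant in which every keyword must be allocated. Goel, Mahdian, Nazerzadeh, and Saberi \cite{GMNS} obtain constant competitive ratios for small bids in second-price models that do not cap bids at the remaining budget.

We build on two ideas from \cite{ABKN}. The first is to let a small change in one bidder's budget decide whether that bidder can set the price of many later keywords. The second is to run the Ranking algorithm of Karp, Vazirani, and Vazirani \cite{KVV} on two copies of every keyword, and to match only half of the bidders it selects. Our online algorithm differs from theirs only in how that half is chosen. We also use the trimming method of Ibarra and Kim \cite{IK}, the triangular instance of \cite{KVV}, and the primal-dual analysis of Ranking by Devanur, Jain, and Kleinberg \cite{DJK}.

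\section{Model and Notation}

An instance of 2PAA has $m$ ordered keywords and a set $V$ of bidders. Bidder $v$ has an integer budget $B_v>0$ and an integer bid $b_{u,v}\ge0$ for each keyword $u$. Bids that we do not specify are zero. The \emph{effective bid} of $v$ for $u$ is the minimum of $b_{u,v}$ and what remains of $B_v$ when $u$ arrives. The bid is \emph{truncated} if this minimum is less than $b_{u,v}$.

A solution either leaves a keyword unsold or picks for it two distinct bidders, a \emph{winner} and a \emph{runner-up}. The winner's effective bid must be at least the runner-up's, and the winner pays the runner-up's effective bid. A sale at price zero changes nothing, so we regard such a keyword as unsold. The value of a solution is the total payment, and $\OPT$ is the largest value.

For a positive integer $c=c(m)$, 2PAA($c$) is the problem with the promise that $b_{u,v}\le B_v/c$ for all $u$ and $v$. In hardness results, $c(m)$ is assumed to be computable in time polynomial in $m$. We write $s_u$ for the second-highest original bid for $u$. No solution sells $u$ for more than $s_u$.

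We view an instance of 2PM as a bipartite graph whose edges are the bids of $1$. Matching a keyword to an unmatched neighbor earns $1$ if another neighbor is unmatched at that moment. Keywords of degree less than two earn nothing and are discarded. The size $\nu$ of a maximum matching in the remaining graph is at least $\OPT$.

An online algorithm sees the bids for a keyword only when it arrives, and must decide on it at once. It has competitive ratio $\alpha$ if its expected revenue is at least $\OPT/\alpha$ on every instance fixed in advance.

\section{Approximability of 2PAA}\label{sec:2paa}

The following two theorems together are our main result.

\begin{theorem}\label{thm:hard}
Fix $0<\delta<1$, and suppose that $c(m)\le(m-m^\delta)/2$ for all large $m$. It is NP-hard to approximate 2PAA($c$) to a factor of $(m-m^\delta)/c-1$, even with three bidders.
\end{theorem}

\begin{theorem}\label{thm:alg}
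For every $\eps>0$ there is a polynomial-time algorithm that, for every $c$, approximates 2PAA($c$) to a factor of $(1+\eps)\max\{1,m/c-1\}$.
\end{theorem}

\noindent
The factor in Theorem~\ref{thm:hard} is at least $(1-2m^{\delta-1})(m/c-1)$, so the two bounds match. For larger $c$, the factor in Theorem~\ref{thm:alg} is $1+\eps+o(1)$.

\subsection{Hardness of Approximation}

All of our instances end in the same way. Let $T\ge c$, $P\ge2T$, and $q\ge c$ be integers. The first $m-q$ keywords form a \emph{gadget}, on which all bids are at most $2T$ and a bidder $f$ can spend at most $T$. On each of the last $q$ keywords, called the \emph{main keywords}, $f$ bids $P+1$ and a bidder $h$ bids $P$. Their budgets are
\[
B_f=cP+T,\qquad B_h=(m+1)P.
\]
Both bidders satisfy the promise of 2PAA($c$). The bids of $h$ are never truncated, and those of $f$ are not truncated on the gadget.

\begin{lemma}\label{lem:amp}
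If $f$ can spend exactly $T$ on the gadget, then $\OPT\ge qP$. Every solution in which $f$ spends less than $T$ on the gadget has value at most $cP+2mT$.
\end{lemma}
\begin{proof}
Suppose that $f$ spends $T$. Sell $c-1$ main keywords to $f$ at price $P$. This leaves $f$ with exactly $P$, so all the other main keywords can be sold to $h$ at price $P$.

Otherwise $f$ leaves the gadget with $cP+r$, where $1\le r\le T$. Until $f$ has won $c$ main keywords, its effective bid is $P+1$, so every main keyword that is sold goes to $f$ at price $P$. After that, $f$ has only $r$ left and no price exceeds $T$. No gadget keyword has a price above $2T$.
\end{proof}

\noindent
In both reductions we take $P=2m^2T$ and $q\ge2$. Since $qP\cdot c/(q-1)>cP+P/m=cP+2mT$, an approximation to a factor of $(q-1)/c$ then decides whether $f$ can spend $T$ on the gadget.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
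We reduce from PARTITION \cite{GJ}. Given positive integers $w_1,\dots,w_n$ with sum $W$, the question is whether some subset has sum $W/2$. Choose $m$ polynomial in $n$ and large enough that $m^\delta\ge n+2$ and the bound on $c=c(m)$ holds. After multiplying the weights by $2c$, we may assume that $W$ is even and $W\ge2c$. Let $T=3W/2$.

The third bidder $g$ has budget $2cW+3W/2$. The gadget consists of the following keywords, in order.
\begin{itemize}
\item There are $n$ \emph{item keywords}. Both $f$ and $g$ bid $w_i$ on the $i$-th.
\item There are $c$ \emph{filler keywords}. Both $g$ and $h$ bid $2W$ on each.
\item There is one \emph{test keyword}, on which $f$ bids $W$ and $g$ bids $2W$.
\end{itemize}
Bidder $g$ satisfies the promise, and its bids are not truncated before the test keyword.

Let $x_f$ and $x_g$ be the amounts that $f$ and $g$ pay for item keywords, so that $x_f+x_g\le W$. If $f$ does not win the test keyword, it spends at most $W<T$ on the gadget. It can win the test keyword exactly when $g$ has at most $W$ left. This happens exactly when $g$ has won every filler keyword and $x_g\ge W/2$. The price is then $3W/2-x_g$, so $f$ spends
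\[
x_f+3W/2-x_g\ \le\ 5W/2-2x_g\ \le\ T
\]
in total, with equality if and only if $x_f=x_g=W/2$. Hence $f$ can spend $T$ if and only if the PARTITION instance has a solution.

Finally, $q=m-c-n-1$ satisfies $q-1\ge m-m^\delta-c\ge c$. Thus $(q-1)/c\ge(m-m^\delta)/c-1$, and the theorem follows from Lemma~\ref{lem:amp}.
\end{proof}

With more bidders, large numbers can be avoided.

\begin{theorem}\label{thm:strong}
Fix $0<\delta<1$, and suppose that $c(m)\le m^{1-\delta}$. It is NP-hard to approximate 2PAA($c$) to a factor of $(1-m^{-\delta/2})\,m/c$, even when all bids and budgets are $O(m^5)$.
\end{theorem}
\begin{proof}
We reduce from 3-SAT. Given a formula with $n$ variables and $k\ge1$ clauses, choose a large $m$, polynomial in $n+k$, with $m^{\delta/2}\ge3n+k+1$. Let $T=kc$. For each literal there is a bidder with budget $(2c+2)c$. The gadget has three phases.
\begin{itemize}
\item For each variable there is a keyword on which its two literals bid $c$.
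\item For each literal there are $c$ filler keywords on which that literal and $h$ bid $2c$.
\item For each clause there is a keyword on which $f$ bids $c$ and the literals of the clause bid $2c$.
\end{itemize}
The promise holds, no bid is truncated in the first two phases, and $f$ can spend at most $T$.

Given a satisfying assignment, let every true literal win its variable keyword and its filler keywords. It then has exactly $c$ left. So $f$ can win every clause keyword at price $c$, with a true literal as runner-up.

Conversely, suppose that $f$ spends $T$. Then $f$ wins every clause keyword at price $c$, and literals spend nothing in the third phase. The runner-up for each clause is a literal of that clause with exactly $c$ left. Its budget and all filler prices are even multiples of $c$, so it must have won its variable keyword. The winners of the variable keywords therefore satisfy the formula.

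The gadget has at most $(3n+k)c$ keywords, so $q-1\ge m-m^{1-\delta/2}$, which is at least $c$ for large $m$. The largest number in the instance is $O(m^3T)=O(m^5)$. Lemma~\ref{lem:amp} completes the proof.
\end{proof}

\subsection{A Matching Approximation Algorithm}

In the proof of Theorem~\ref{thm:hard}, $c$ keywords are given up in order to drain the second bidder $g$. We now show that some such loss is necessary: solutions that drain only one bidder can be optimized almost exactly.

\begin{definition}
A solution is \emph{$f$-simple} if every bidder $v\ne f$ spends at most $(1-2/c)B_v$. It is \emph{simple} if it is $f$-simple for some $f$. The largest value of a simple solution is denoted by $\OPT_s$.
\end{definition}

\noindent
A bidder that has spent at most $(1-1/c)B_v$ has no truncated bids. In particular, only $f$ can have a truncated bid in an $f$-simple solution.

\begin{lemma}\label{lem:structure}
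If $c\ge4$, then $\OPT\le\max\left\{1,\frac{m-c+1}{c-3}\right\}\OPT_s$.
\end{lemma}
\begin{proof}
Fix an optimal solution, and assume that it is not simple. Say that $v$ is \emph{drained} by the sale that takes its spending above $(1-2/c)B_v$. Each price that $v$ pays is at most $B_v/c$, so draining $v$ takes at least $c-1$ wins.

Let $f$ and $g$ be the first and second bidders to be drained, and suppose that $g$ is drained at keyword $t$. Let $X$ be the revenue from the keywords before $t$. These sales form an $f$-simple solution, so $X\le\OPT_s$. They include at least $c-1$ wins by $f$ and $c-2$ wins by $g$. Hence all keywords from $t$ onward are among the last $L=m-2c+3$. Moreover,
\[
X\ge(1-3/c)\max\{B_f,B_g\}.
\]

Suppose first that $m\ge3c-3$, so that $L\ge c$. Among the last $L$ keywords, choose the $c-2$ with the largest $s_u$, and sell only these, each at price $s_u$. This is a simple solution of value at least $(c-2)(\OPT-X)/L$. Therefore
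\[
\OPT\le\Big(1+\frac{L}{c-2}\Big)\OPT_s=\frac{m-c+1}{c-2}\,\OPT_s.
\]

Now suppose that $m<3c-3$. Then no third bidder is drained. Cancel every sale from $t$ onward in which $f$ or $g$ takes part. The other bidders have no truncated bids, so the remaining sales keep their prices and form an $f$-simple solution. Each cancelled sale had price at most $\max\{B_f,B_g\}/c\le X/(c-3)$. Therefore
\[
\OPT\le\Big(1+\frac{L}{c-3}\Big)\OPT_s=\frac{m-c}{c-3}\,\OPT_s.\qedhere
\]
\end{proof}

The next lemma uses a dynamic program with rounded states. By Lemma~\ref{lem:amp}, leaving $f$ one unit too much can destroy most of the revenue. So the program must err only in the direction of leaving $f$ too little.

\begin{lemma}\label{lem:dp}
Fix an integer $K$. If $4\le c\le m\le Kc$, a solution of value at least $(1-3/c)\OPT_s$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $S=\max_us_u$, which we may assume is positive, and let $\eta=S/(cm^2)$. Selling a single keyword is a simple solution, so $m^2\eta\le\OPT_s/c$.

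We first prepare a solution to compare against. Take an $f$-simple solution of value $\OPT_s$. If some win leaves $f$ with less than $m\eta$, cancel the first such sale and all later sales in which $f$ takes part. The other sales are unaffected. In this case $B_f<\OPT_s+m\eta$. The first cancelled price is at most $B_f/c$, and the others are less than $m\eta$, so the loss is at most $\OPT_s/c+m^2\eta$. In either case we obtain an $f$-simple solution $\Sigma$, of value at least $(1-2/c)\OPT_s$, in which every win by $f$ leaves it at least $m\eta$.

Define the \emph{load} of a set of bidders to be the sum of the fractions of their budgets that they have spent. The total load is at most $m/c\le K$. List $V\setminus\{f\}$ in a fixed order, and cut the list greedily into maximal intervals, called \emph{blocks}, whose load in $\Sigma$ is at most $1-2/c$. Two consecutive blocks have total load more than $1/2$, so there are at most $4K+1$ blocks. The algorithm tries all $|V|^{O(K)}$ choices of $f$ and the blocks. For each choice it runs the following procedure, and it returns the best solution found.

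The \emph{signature} of a solution for the first $t$ keywords consists of its revenue and the spending of $f$, both rounded down to multiples of $\eta$, and the loads of the blocks, rounded down to multiples of $1/(cm)$.

\begin{center}\small
\fbox{\begin{tabular}{l}
{\bf Trim Algorithm:}\\ \hline
Let $\mathcal L_0$ contain only the empty solution.\\
For $t=1,\dots,m$:\\
\quad Extend each solution in $\mathcal L_{t-1}$ to keyword $t$ in every feasible way.\\
\quad Discard the extensions in which some block has load more than $1-1/c$.\\
\quad For each signature that occurs, put in $\mathcal L_t$ one extension in which $f$ has spent the most.
\end{tabular}}
\end{center}

\noindent
Revenue never exceeds $mS=cm^3\eta$. Hence each list has at most $(cm^3+1)^2(cm+1)^{4K+1}$ members, and the running time is polynomial.

Consider the correct choice of $f$ and the blocks. We prove by induction that $\mathcal L_t$ contains a solution that compares with the first $t$ steps of $\Sigma$ as follows:
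\begin{enumerate}
\item[(a)] $f$ has spent at least as much as in $\Sigma$, and at most $t\eta$ more;
\item[(b)] the load of each block exceeds its load in $\Sigma$ by at most $t/(cm)$;
\item[(c)] the revenue falls short of that of $\Sigma$ by at most $t^2\eta$.
\end{enumerate}
This is clear for $t=0$. Take such a solution in $\mathcal L_{t-1}$, and repeat the decision of $\Sigma$ for keyword $t$. If $\Sigma$ makes a sale, let $p$ be its price. Bidders other than $f$ have no truncated bids in either solution, so a sale without $f$ is feasible at the same price. If $f$ is the winner, it has at least $p+m\eta$ left in $\Sigma$, and hence at least $p$ left in our solution. The sale is again feasible at price $p$. If $f$ is the runner-up, then by (a) its effective bid lies between $p-(t-1)\eta$ and $p$, and the sale is feasible at that price.

In every case the extension still satisfies (a) and (b) with $t-1$ in place of $t$. In particular its loads are at most $1-1/c$, so it is not discarded. Replace it by the member of $\mathcal L_t$ with the same signature. This does not decrease the spending of $f$ and increases it by at most $\eta$. It changes each load by at most $1/(cm)$ and the revenue by at most $\eta$. Since $(t-1)^2+(t-1)+1\le t^2$, all three properties hold for $t$.

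By (c), $\mathcal L_m$ contains a solution of value at least $(1-2/c)\OPT_s-m^2\eta\ge(1-3/c)\OPT_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Sell the $\min\{c,m\}$ keywords with the largest $s_u$, each at price $s_u$, as in \cite[Theorem 2]{ABKN}. This is optimal if $m\le c$, and is an $m/c$-approximation otherwise. It suffices if $m/c\ge K=\lceil1+1/\eps\rceil$, because then $m/c\le(1+\eps)(m/c-1)$.

So suppose that $c<m<Kc$. By Lemmas~\ref{lem:structure} and~\ref{lem:dp}, for $c\ge4$ we can achieve a factor of
\[
\frac{c}{c-3}\cdot\frac{c+1}{c-3}\cdot\max\{1,\ m/c-1\}.
\]
The product of the first two terms is at most $1+\eps$ once $c$ exceeds a constant $c_0(\eps)$. If $c\le c_0(\eps)$, then $m$ is bounded, and we try all of the at most $(|V|^2+1)^m$ solutions.
\end{proof}

The improvement over $m/c$ is not available to online algorithms.

\begin{theorem}
Let $1\le c<m$, with $m$ known in advance. Online 2PAA($c$) has a randomized algorithm with competitive ratio $m/c$, and none with ratio less than $(m-1)/c$.
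\end{theorem}
\begin{proof}
For the upper bound, choose $c$ of the $m$ positions uniformly at random, and sell the keywords in those positions at price $s_u$.

For the lower bound, use Lemma~\ref{lem:amp} with $T=c$ and $q=m-1$. The gadget is a single keyword, on which $N\ge2$ bidders with budget $cP+c$ each bid $c$. Let $f$ be a uniformly random one of them. Then $\OPT\ge(m-1)P$. The algorithm sells the first keyword to $f$ with probability at most $1/N$, so its expected revenue is at most $mP/N+cP+2mc$. Now let $N$ and $P$ tend to infinity.
\end{proof}

\section{Online Second-Price Matching}\label{sec:online}

We prove the lower bound in Section~\ref{sec:lower} and give the algorithm in Section~\ref{sec:upper}. Both turn on the largest probability with which any one bidder is matched.

\subsection{Lower Bounds}\label{sec:lower}

For an ordering $\pi$ of $n$ bidders, let $G_\pi$ be the instance with keywords $1,\dots,n-1$ in which keyword $i$ is adjacent to $\pi(i),\dots,\pi(n)$. Its optimum is $n-1$: match $i$ to $\pi(i)$, with $\pi(n)$ as runner-up.

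\begin{lemma}\label{lem:triangle}
Suppose that, on every $G_\pi$, an online algorithm matches each bidder with probability at most $a$. Then on some $G_\pi$ its expected revenue is at most $n(1-e^{-a})+a$.
\end{lemma}
\begin{proof}
Choose $\pi$ uniformly at random. Given the first $i$ keywords and the algorithm's random choices, the order of $\pi(i),\dots,\pi(n)$ is uniform. Hence, for $j\ge i$, keyword $i$ is matched to $\pi(j)$ with probability at most $1/(n-i+1)$. Summing over $i\le j$ shows that $\pi(j)$ is matched with probability at most $\phi(j/n)$, where
\[
\phi(s)=\min\{a,-\ln(1-s)\},\qquad \phi(1)=a.
\]
Since $\phi$ is nondecreasing, the expected revenue is at most
\[
\sum_{j=1}^n\phi(j/n)\le a+n\int_0^1\phi(s)\,ds=a+n\int_0^ae^{-z}\,dz.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
No randomized online algorithm for 2PM has a competitive ratio less than $1/(1-\Omega)\approx2.310$, where $\Omega=e^{-\Omega}$. This holds even if the algorithm knows $m$ and $V$ and is allowed an additive constant.
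\end{theorem}
\begin{proof}
Suppose that the expected revenue is always at least $\gamma\OPT-C$. Let $L=n^2$, and add $L$ bidders $z_1,\dots,z_L$ to those of $G_\pi$. We consider instances that consist of $G_\pi$ followed by $L$ more keywords. For a given $\pi$, the algorithm treats the keywords of $G_\pi$ in the same way in all of them.

Fix $\pi$ and a bidder $w$ of $G_\pi$, and let $x$ be the probability that $w$ is matched to a keyword of $G_\pi$. Let the $j$-th new keyword be adjacent to $w$ and $z_j$. Then $\OPT\ge L$, since $w$ can be the runner-up for all the new keywords. The algorithm earns nothing from them if $w$ is already matched, so $\gamma L-C\le n+(1-x)L$. Thus, for every $\pi$ and $w$,
\[
x\le a:=1-\gamma+(n+C)/L.
\]

Now let every new keyword be adjacent to $z_1$ and $z_2$ instead, so that together they earn at most $1$. Lemma~\ref{lem:triangle} gives
\[
\gamma(n-1)-C\le n(1-e^{-a})+a+1.
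\]
Dividing by $n$ and letting $n\to\infty$ yields $1-\gamma\ge e^{-(1-\gamma)}$. Hence $1-\gamma\ge\Omega$.
\end{proof}

\subsection{A Randomized Competitive Algorithm}\label{sec:upper}

Ranking \cite{KVV} orders the bidders uniformly at random and matches each keyword to its first unmatched neighbor in that order. We need the following bound. It is the case $k=2$ of \cite[Theorem 12]{ABKN} without the error term, and we prove it in Appendix~\ref{app}.

\begin{theorem}[Azar, Birnbaum, Karlin, and Nguyen \cite{ABKN}]\label{thm:ranking}
Replace each keyword of a graph with maximum matching size $\nu$ by two consecutive copies. In the new graph, Ranking matches at least $2(1-e^{-1/2})\nu$ bidders in expectation.
\end{theorem}

The RankingSimulate algorithm of \cite{ABKN} matches each of these bidders with probability $1/2$. Its analysis loses a second factor of two because a match may have no runner-up. This can happen only when the two copies of a keyword select a single bidder between them. In that case we do not toss a new coin. Instead, we match the bidder exactly when a designated neighbor of the keyword has been spared, an event that itself has probability $1/2$. The rule is easiest to state as a coloring.

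\begin{center}\small
\fbox{\begin{tabular}{l}
{\bf ColoredRanking Algorithm:}\\ \hline
\emph{Initialization:}\\
Choose a uniformly random order of the bidders and an independent uniform bit $\xi$.\\
All bidders are uncolored.\\ \hline
\emph{When keyword $u$ arrives:}\\
\quad If $u$ has at least two uncolored neighbors, color the first of them $0$ and the second $1$.\\
\quad If instead $u$ has exactly one uncolored neighbor $v$, let $w$ be its first colored neighbor,\\
\qquad and give $v$ the color opposite to that of $w$.\\
\quad If a bidder has just received color $\xi$, match $u$ to that bidder.
\end{tabular}}
\end{center}

\begin{lemma}\label{lem:color}
For every order of the bidders, the expected revenue of ColoredRanking is exactly half the number of bidders that it colors.
\end{lemma}
\begin{proof}
The bidder $w$ exists because $u$ has degree at least two. A keyword gives color $\xi$ to at most one bidder, and that bidder is unmatched because it was uncolored. Whenever this happens, the keyword also has a neighbor of color $1-\xi$. Such a neighbor is never matched, so it can be the runner-up. The revenue is therefore the number of bidders of color $\xi$. The coloring does not depend on $\xi$, and the lemma follows.
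\end{proof}

\begin{theorem}\label{thm:online}
The competitive ratio of ColoredRanking is exactly $\sqrt e/(\sqrt e-1)\approx2.541$. On instances in which every keyword has degree two, its ratio is $2$, which is optimal.
\end{theorem}
\begin{proof}
Each keyword colors its first two uncolored neighbors, or all of them if there are fewer. So the colored bidders are exactly those that Ranking matches in Theorem~\ref{thm:ranking}. By Lemma~\ref{lem:color}, the expected revenue is at least
\[
(1-e^{-1/2})\nu\ge(1-e^{-1/2})\OPT.
\]
No bidder is matched with probability more than $1/2$, so Lemma~\ref{lem:triangle} shows that the constant is tight.

If every keyword has degree two, then every bidder with an edge is colored, and the expected revenue is at least $\OPT/2$. Theorem 9 of \cite{ABKN} shows that no randomized algorithm has ratio less than $2$, and its instances have only keywords of degree two.
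\end{proof}

\section{Conclusion}

We have determined the approximation threshold of 2PAA for all ratios of budgets to bids, and have narrowed the randomized competitive ratio of 2PM to between $2.310$ and $2.542$.

We conjecture that $1/(1-\Omega)$ is the true ratio, but we have not been able to prove this. By Lemma~\ref{lem:triangle}, any algorithm that improves on Theorem~\ref{thm:online} must match some bidders with probability more than $1/2$. The approximability of offline 2PM also remains open, and we know of no factor better than the $2$ of \cite{ABKN}.

\appendix
\section{Proof of Theorem~\ref{thm:ranking}}\label{app}

We follow the method of \cite{DJK}. Order the bidders by independent ranks $y_v$, uniform in $[0,1]$, and let $\psi(y)=e^{(y-1)/2}$. When a copy of keyword $u$ is matched to $v$, credit $\psi(y_v)$ to $v$ and $1-\psi(y_v)$ to $u$. Let $\beta_v$ and $\alpha_u$ be the total credits. They are nonnegative, and their sum is the number of matched bidders. It therefore suffices to show that
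\[
\mathbb E[\alpha_u+\beta_v]\ge2(1-e^{-1/2})
\]
for every edge $(u,v)$ of the original graph, and to sum over a maximum matching.

Fix all ranks except $y_v$, and compare the actual run with the run in which $v$ is deleted. At every step, a bidder that is unmatched in the run without $v$ is also unmatched in the actual run. This follows by induction: if the actual run takes a bidder that is available in both runs, then that bidder is also the first available neighbor in the run without $v$.

Let $\theta$ be the rank of the bidder taken by the second copy of $u$ in the run without $v$, or let $\theta=1$ if there is none. If there is such a bidder, it is available to both copies of $u$ in the actual run, so both are matched to bidders of rank at most $\theta$. Hence $\alpha_u\ge2(1-\psi(\theta))$ for every $y_v$. This also holds trivially when $\theta=1$.

The two runs agree until $v$ is matched. So if $y_v<\theta$, then $v$ is matched no later than the second copy of $u$. Taking the expectation over $y_v$,
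\[
\mathbb E[\alpha_u+\beta_v]\ge2(1-\psi(\theta))+\int_0^\theta\psi(y)\,dy=2(1-\psi(0))=2(1-e^{-1/2}).\qquad\square
\]

\end{document}
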